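\documentclass[a4paper,10pt]{article}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}

\DeclareMathOperator{\Hh}{H}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\scn}{\mathrm{sc}}
\newcommand{\sss}{\mathrm{ss}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cH}{\mathcal H}

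\title{Bijectivity of the Universal Torsor Evaluation Map\\ for Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X=G/H$ be a homogeneous space of a connected linear algebraic group over a field $K$ of characteristic zero, and let $X_c$ be a smooth compactification. We prove that $X(K)/R\to X_c(K)/R$ is always bijective, whatever the field and the stabilizer. When $H$ is connected, a universal torsor maps these sets to $\Hh^1(K,S)$, for a flasque torus $S$. We prove that this map is bijective over a class of Laurent series fields of cohomological dimension $2$. The class contains $k((t))$ for $k$ the function field of a complex curve, and over such a field $X(K)/R$ is therefore finite. Injectivity can fail when $k$ is $l$-adic. We also answer two questions of Pirani.
\end{abstract}

\section*{Introduction}

Let $K$ be a field of characteristic zero. Manin's $R$-equivalence on the $K$-points of a variety is generated by identifying the values at two $K$-points of a rational map from $\mathbb P^1_K$. We study it for $X=G/H$, where $G$ is a connected linear $K$-algebraic group, and for a smooth compactification $X_c$ of $X$. If $H$ is connected, then $\Pic(\overline{X_c})$ is the character module of a flasque torus $S$, by a theorem of Colliot-Thélène and Kunyavski\u{\i} \cite[Theorem 5.1]{CK}. The universal torsor which is trivial at $[1_G]$ then gives the second of the two maps
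$$X(K)/R\overset{i}{\longrightarrow}X_c(K)/R\overset{\ev_c}{\longrightarrow}\Hh^1(K,S).$$
We write $\ev$ for the composite. The group $\Hh^1(K,S)$ is often finite and computable, so one would like to know when these maps are bijective.

For a torus both maps are bijective over every field, by work of Colliot-Thélène and Sansuc \cite[Theorem 2 and Proposition 13]{CS1}. For a connected linear group, the bijectivity of $i$ is due to Gille \cite[Proposition 1.8]{Gi}, and that of $\ev$ over `good' fields to Colliot-Thélène \cite[Theorem 8.4]{CT}, following \cite{CGP} and \cite{BK}. Here $K$ is called `good' if:
\begin{itemize}
\item $\cd(K)\leq 2$;
\item index equals period over every finite extension of $K$;
\item torsors over $K$ under semi-simple, simply connected groups are trivial.
\end{itemize}

Less is known for homogeneous spaces. Florence \cite{Fl} proved that a homogeneous space has a rational point as soon as its compactification has one. Over large fields, the bijectivity of $i$ follows from Kollár's smoothing of chains of rational curves \cite{Ko}, but this technique is unavailable over number fields or function fields. Over `good' fields $\ev_c$ is surjective \cite[Theorem 6.1]{CK}, which bounds the number of classes from below. Pirani obtained injectivity for some particular stabilizers \cite[Proposition 7.11]{Pi2}. In \cite{Pi1} he showed that $\ev$ need not be surjective over a field of cohomological dimension $2$, nor over $\mathbb Q_7((t))$.

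In Section \ref{secomp} we settle the problem for the map $i$. The stabilizer may be disconnected, and in particular finite.

\begin{thmintro}\label{thm1}
Let $K$ be a field of characteristic zero, $G$ a connected linear $K$-algebraic group and $H$ any closed subgroup. For every smooth compactification $X_c$ of $X=G/H$, the map
$$i:X(K)/R\longrightarrow X_c(K)/R$$
is bijective.
\end{thmintro}

Hence $X(K)/R$ is a stable birational invariant of homogeneous spaces. Moreover $\ev$ and $\ev_c$ always have the same image, so in the example of \cite[Theorem 1]{Pi1} the map $\ev_c$ is not surjective. Whether this can happen in cohomological dimension $2$ was left open in that paper.

In Section \ref{seinj} we prove the injectivity of $\ev$, for all connected stabilizers, over a class of `good' fields.

\begin{thmintro}\label{thm2}
Let $k$ be a field of characteristic zero such that $\cd(k)\leq 1$ and index equals period over every finite extension of $k(t)$. Let $K=k((t))$, and let $X=G/H$, where $G$ and $H$ are connected linear $K$-algebraic groups. Then
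$$\ev:X(K)/R\longrightarrow \Hh^1(K,S)$$
is bijective.
\end{thmintro}

The groups $G$ and $H$ are not assumed to come from $k$. Let $k_0$ be algebraically closed of characteristic zero. The hypothesis holds for $k=k_0((s))$ by \cite{HHK}, and for the function field $k$ of a curve over $k_0$ by de Jong's theorem \cite{dJ}. In the second case $K$ belongs to one of the three families of two-dimensional geometric fields of \cite{CGP}. Over these fields $\Hh^1(K,S)$ is finite \cite[Section 3.2]{CGP}. Therefore $X(K)/R$ is finite, although $G(K)$ has in general infinitely many orbits on $X(K)$.

Both proofs rest on the substitution $t\mapsto tv^N$. For suitable $N$ it does not change a torsor over $k[t^{\pm1}]$ which is induced from a finite group. In Theorem \ref{thm1} we use it to deform a rational curve in $X$ to a standard one, without leaving $X$. In Theorem \ref{thm2} it turns a torsor over $k(t)$ into a family of torsors over the $K$-line. This reduces a problem over $K(v)$, which may have cohomological dimension $3$, to weak approximation over $k(t)$.

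We do not prove injectivity over all `good' fields: for instance, the method does not apply to function fields of complex surfaces. In Section \ref{seloc} we see what happens in cohomological dimension $3$.

\begin{thmintro}\label{thm3}
Let $k$ be an $l$-adic field, let $K=k((t))$ and let $p$ be an odd prime.
\begin{enumerate}
\item Suppose that $k$ contains $\mu_p$ but not $\mu_{p^2}$. The homogeneous space of \cite[Theorem 2]{Pi1}, with $G=GL_n$ or $SL_n$, has exactly one class of $R$-equivalence.
\item Suppose that $p\neq l$ and that $k$ contains $\mu_{p^3}$. There exists $X=SL_n/H$, with $H$ connected and semi-simple, such that $\Hh^1(K,S)=0$ and $X(K)/R$ has at least $p$ elements.
\end{enumerate}
\end{thmintro}

The first item answers the question asked after Theorem 2 in \cite{Pi1}.

\subsection*{Notations}

All fields have characteristic zero. Reductive groups are connected. Points over a field of Laurent series carry the topology given by the valuation.

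For $X=G/H$ and $x\in X(L)$, we write $\partial(x)\in \Hh^1(L,H)$ for the class of the fibre of $G\to X$ over $x$. The map $\partial$ identifies $G(L)\backslash X(L)$ with the kernel of $\Hh^1(L,H)\to\Hh^1(L,G)$.

If $V$ is a $k$-variety and $y:\mathbb A^m_k\dashrightarrow V$ is a rational map, all the values of $y$ at $k$-points are $R$-equivalent. Their class is denoted by $[y]\in V(k)/R$. It does not change if we compose $y$ with a rational map $\mathbb A^{m'}_k\dashrightarrow\mathbb A^m_k$ whose image meets the domain of $y$.

If $V$ is proper, the \emph{centre} of a point of $V(k((t)))=V(k[[t]])$ is its reduction in $V(k)$. It is a locally constant function of the point.

\section{Preliminary results}\label{seprel}

In this section $k$ is an arbitrary field, $G$ is a connected linear $k$-algebraic group, $H$ is a closed subgroup and $X=G/H$. The aim is to attach a class in $X(k)/R$ to every point of $X(k((t)))$, including the points which have no limit in $X$.

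\subsection{Torsors over Laurent series fields}

We will use three known results on torsors.

\begin{thm}\label{known}
Let $A$ be a linear $k$-algebraic group.
\begin{enumerate}
\item There is a finite $k$-subgroup $\Phi\subset A$ such that $\Hh^1(L,\Phi)\to\Hh^1(L,A)$ is surjective for every field $L\supset k$.
\item An $A$-torsor over $k[t_1^{\pm1},\dots,t_r^{\pm1}]$ which is induced from a finite $k$-subgroup, and which is trivial over $k((t_1))\cdots((t_r))$, is trivial.
\item If $A$ is connected, every $A$-torsor over $\mathbb A^1_k$ comes from $k$.
\end{enumerate}
\end{thm}

\begin{proof}
The first item is due to Chernousov, Gille and Reichstein \cite{CGR}. The second is a special case of the acyclicity theorem of Gille and Pianzola for loop torsors \cite[Theorem 8.1]{GP}. The third is the theorem of Raghunathan and Ramanathan \cite{RR}; the unipotent radical plays no role over an affine base.
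\end{proof}

\begin{lemma}\label{scaling}
Let $\Phi$ be a finite $k$-group and let $N\geq1$ be a multiple of its order.
\begin{enumerate}
\item Every $\Phi$-torsor over $k((t))$ comes from $\Gm=\Spec k[t^{\pm1}]$.
\item Let $\tau$ be a $\Phi$-torsor over $\Gm$, let $L\supset k$ be a field and let $c\in L^*$. The pullback of $\tau$ by $\mathbb G_{m,L}\to\Gm$, $v\mapsto cv^N$, is isomorphic to the constant torsor with fibre $\tau_c$, by an isomorphism which is the identity at $v=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The absolute Galois group of $k((t))$ maps isomorphically onto $\pi_1(\Gm)$, whence the first item. The geometric monodromy of $\tau$ is cyclic of order dividing $N$, so the pullback is trivial over $\mathbb G_{m,\overline L}$. By the homotopy exact sequence it comes from $L$, and we identify it with the constant torsor given by its fibre at $1$.
\end{proof}

For $n\geq 1$, let $G_n$ be the kernel of $G(k[[t]])\to G(k[t]/t^n)$. These are open subgroups of $G(k((t)))$ and form a basis of neighbourhoods of the identity. The next lemma is well known.

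\begin{lemma}\label{dense}
The group $G(k(t))$ is dense in $G(k((t)))$.
\end{lemma}

\begin{proof}
Since $G$ is unirational, there is a rational map $f:\mathbb A^m_k\dashrightarrow G$ which is defined and smooth at $0$, with $f(0)=1$. By Hensel's Lemma $G_1=f((tk[[t]])^m)$. So the closure of $G(k(t))$, which is a subgroup, contains $G(k)G_1=G(k[[t]])$.

Given $g\in G(k((t)))$, glue the trivial torsors over $\Gm$ and $\Spec k[[t]]$ by means of $g$. The resulting torsor over $\mathbb A^1_k$ is constant by Theorem \ref{known}(3), hence trivial. This means that $g\in G(k[t^{\pm1}])\,G(k[[t]])$.
\end{proof}

\subsection{The specialization map}

The group $G(k)/R$ acts on $X(k)/R$. The following proposition applies to $G$ as well as to $X$.

\begin{prop}\label{sp}
The set $X(k(t))$ is dense in $X(k((t)))$, and $y\mapsto[y]$ extends uniquely to a locally constant map
$$\spe:X(k((t)))\longrightarrow X(k)/R.$$
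This map has the following properties:
\begin{enumerate}
\item $\spe(gx)=\spe(g)\cdot\spe(x)$ for $g\in G(k((t)))$ and $x\in X(k((t)))$;
\item $\spe(y(a))=[y]$ if $y:\mathbb A^m_k\dashrightarrow X$ is defined at $a\in \mathbb A^m(k((t)))$;
\item $\spe(x)$ is the class of $x(0)$ if $x\in X(k[[t]])$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $\Phi\subset H$ as in Theorem \ref{known}(1) and let $N$ be its order. Let $x\in X(k((t)))$. By Lemma \ref{scaling}(1), the class $\partial(x)$ comes from a $\Phi$-torsor $\tau$ over $\Gm$. The $G$-torsor induced by $\tau$ is trivial over $k((t))$, hence over $\Gm$ by Theorem \ref{known}(2). So the $H$-torsor induced by $\tau$ is the fibre over a point $y_0\in X(k[t^{\pm1}])$, and $x=gy_0$ for some $g\in G(k((t)))$. The density now follows from Lemma \ref{dense}.

We claim that, for $n$ large enough,
\begin{equation}\label{claim}
[y]=[y_0]\quad\text{for all } y\in X(k(t))\cap G_n\,y_0.
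\end{equation}
Apply Lemma \ref{scaling}(2) with $L=k(t)$ and $c=t$. We get an isomorphism between the fibres of $G\to X$ over $y_0(t)$ and over $y_0(tv^N)$. It is the left multiplication by an element $h\in G(k(t)[v^{\pm1}])$, so that
$$y_0(tv^N)=h\cdot y_0(t),\qquad h|_{v=1}=1.$$
Conjugation by $h$ is continuous on $G(k(t)((v)))$. We can thus fix $n$ such that $h^{-1}\gamma h$ is integral and congruent to $1$ modulo $v$ whenever $\gamma\in G(k(t)[[v]])$ is congruent to $1$ modulo $v^n$.

Let $y=\varepsilon y_0$ belong to $X(k(t))$, with $\varepsilon\in G_n$, and put
$$z=h^{-1}\cdot y(tv^N)\in X(k(t,v)).$$
This rational map is defined at the generic point of the line $v=1$, where it restricts to $y$. The substitution $t\mapsto tv^N$ extends to an embedding $k((t))\to k(t)((v))$, and over the latter field
$$z=\bigl(h^{-1}\varepsilon(tv^N)h\bigr)\cdot y_0(t).$$
By the choice of $n$, the map $z$ is also defined at the generic point of the line $v=0$, where it restricts to $y_0$. Hence $[y]=[z]=[y_0]$, and \eqref{claim} is proved.

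By Lemma \ref{dense} we have $g\in g'G_n$ for some $g'\in G(k(t))$. Orbit maps are smooth, so $g'G_ny_0$ is an open neighbourhood of $x$. By \eqref{claim}, all its $k(t)$-points have class $[g']\cdot[y_0]$. Together with the density, this gives the existence and the uniqueness of $\spe$.

The first two properties hold for $k(t)$-points, hence in general by approximation. The third follows from the first, since a point $x\in X(k[[t]])$ lies in $G_1\cdot x(0)$ and $\spe$ is trivial on $G_1$.
\end{proof}

\subsection{A criterion for $R$-equivalence}

\begin{Def}
Let $b\in\Hh^1(k(v),H)$, $a\in\Hh^1(k,H)$ and $P\in\mathbb P^1(k)$. We say that $b$ \emph{has value $a$ at $P$} if $a$ and $b$ become equal over the completion of $k(v)$ at $P$.
\end{Def}

\begin{prop}\label{criterion}
Suppose that $G(k)/R$ is trivial, and let $x,x'\in X(k)$. If a class $b$ in the kernel of $\Hh^1(k(v),H)\to\Hh^1(k(v),G)$ has value $\partial(x)$ at one $k$-point and value $\partial(x')$ at another, then $x$ and $x'$ are $R$-equivalent.
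\end{prop}

\begin{proof}
Write $b=\partial(y)$ with $y\in X(k(v))$. Over the completion at the first point, $y=gx$ for some $g$. Proposition \ref{sp} gives $[y]=\spe(g)\cdot[x]=[x]$. In the same way $[y]=[x']$.
\end{proof}

\section{Comparison of $X$ with its compactification}\label{secomp}

In this section we prove Theorem \ref{thm1}. We keep the notation of Section \ref{seprel}, so the ground field is called $k$. We first describe a suitable compactification locally, and then use $\spe$ to construct the inverse of $i$.

We use two results on proper varieties. A birational morphism of smooth proper $k$-varieties is bijective on classes of $R$-equivalence \cite[Proposition 10]{CS1}. If $G_c$ is a smooth compactification of $G$, then $G(k)/R=G_c(k)/R$ \cite[Proposition 1.8]{Gi}. Under this identification, $\spe(g)$ is the class of the centre of $g\in G(k((t)))$, as one sees by approximating $g$ by a $k(t)$-point.

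\subsection{Local structure of the compactification}

By Theorem \ref{known}(1), over some dense open $U\subset X$ the $H$-torsor $G\to X$ is induced by a torsor $\tau$ under a finite subgroup $\Phi\subset H$. By Hironaka's theorem, there is a smooth proper variety $V\supset U$, with a morphism $V\to X_c$ extending the inclusion of $U$, such that $V\setminus U$ is a divisor with strict normal crossings. We write $\eta\in X(k(V))$ for the generic point.

\begin{lemma}\label{local}
Let $\xi\in V$ be a point of codimension $r$, with residue field $\kappa$. There exist:
\begin{itemize}
\item an étale morphism $\pi:W\to V$, with $W$ affine and integral, and a point $\xi'\in W$ over $\xi$ with residue field $\kappa$;
\item a subfield $L\subset k(W)$ which is $k$-isomorphic to $\kappa(t_1,\dots,t_r)$;
\item points $y\in X(L)$ and $g\in G(k(W))$ such that $\eta=g\cdot y$ in $X(k(W))$.
\end{itemize}
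\end{lemma}

\begin{proof}
Let $A$ be the henselization of $\mathcal O_{V,\xi}$. It has a coefficient field containing $k$, which we identify with $\kappa$. Choose regular parameters $t_1,\dots,t_r$ such that $\Spec A[1/t_1\cdots t_r]$ maps to $U$, and let $L=\kappa(t_1,\dots,t_r)$. By Abhyankar's Lemma \cite[XIII, Corollary 5.3]{SGA}, the morphism
$$\Spec A[1/t_1\cdots t_r]\longrightarrow\Spec\kappa[t_1^{\pm1},\dots,t_r^{\pm1}]$$
induces an isomorphism of fundamental groups: both are extensions of the absolute Galois group of $\kappa$ by $\widehat{\mathbb Z}(1)^r$. So the pullback of $\tau$ to the source comes from a $\Phi$-torsor $\tau_0$ over the target.

The $G$-torsor induced by $\tau_0$ is trivial over $\Frac A$, which is a subfield of $\kappa((t_1))\cdots((t_r))$. By Theorem \ref{known}(2) it is trivial. Hence the $H$-torsor induced by $\tau_0$ over $L$ has class $\partial(y)$ for some $y\in X(L)$. Over $\Frac A$ we have $\partial(\eta)=\partial(y)$, so $\eta=gy$ with $g\in G(\Frac A)$. Finally, $L$ is finitely generated over $k$, so $L$ and $g$ are defined over the function field of some étale neighbourhood $(W,\xi')$ of $\xi$ with residue field $\kappa$.
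\end{proof}

Let $W_c$ be a smooth compactification of $W$ to which $\pi$ extends as a morphism $\pi:W_c\to V$.

\begin{lemma}\label{arcs}
Suppose that $\kappa$ is purely transcendental over $k$, possibly equal to $k$. For $\alpha\in W_c(k((t)))$ with $\pi(\alpha)\in U(k((t)))$, the class $\spe(\pi(\alpha))$ depends only on the class of the centre of $\alpha$ in $W_c(k)/R$.
\end{lemma}

\begin{proof}
The field $L$ is now the function field of an affine space $\mathbb A^m_k$. We view $y$ as a rational map $\mathbb A^m_k\dashrightarrow X$, and the inclusion $L\subset k(W)$ as a dominant rational map $\rho:W\dashrightarrow\mathbb A^m_k$. There is a dense open $W^\circ\subset W$ on which $g$, $\rho$ and $y\circ\rho$ are defined and $\pi=g\cdot(y\circ\rho)$.

The set $W^\circ(k((t)))$ is dense in $W_c(k((t)))$, and both the centre and $\spe$ are locally constant. So we may assume that $\alpha\in W^\circ(k((t)))$. Proposition \ref{sp} then gives
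$$\spe(\pi(\alpha))=\spe(g(\alpha))\cdot[y].$$
Choose a birational morphism $W'\to W_c$, with $W'$ smooth and proper, which is an isomorphism over $W^\circ$ and such that $g$ extends to a morphism $W'\to G_c$. Then $\spe(g(\alpha))$ is the image of the centre of $\alpha$ under
$$W_c(k)/R\overset{\sim}{\longleftarrow}W'(k)/R\longrightarrow G_c(k)/R=G(k)/R,$$
and the lemma follows.
\end{proof}

\subsection{Construction of the inverse map}

Since $V$ is smooth, every $z\in V(k)$ is the centre of some $x\in U(k((t)))$.

\begin{prop}\label{inverse}
The class $c(z)=\spe(x)$ depends only on $z$, and $c$ induces a map $V(k)/R\to X(k)/R$.
\end{prop}

\begin{proof}
Apply Lemma \ref{local} with $\xi=z$. By Hensel's Lemma, every $x$ with centre $z$ lifts to a point of $W(k[[t]])$ with centre $\xi'$. The first assertion follows from Lemma \ref{arcs}.

Now let $f:\mathbb P^1_k\to V$ be a non-constant morphism, and apply Lemma \ref{local} to the generic point $\xi$ of its image. By Lüroth's theorem $\kappa$ is purely transcendental over $k$. Since $\xi'$ has residue field $\kappa$ and $W_c$ is proper, $f$ lifts to a morphism $f':\mathbb P^1_k\to W_c$. For each $P\in\mathbb P^1(k)$, choose a $k((t))$-point $\alpha_P$ of $\pi^{-1}(U)$ with centre $f'(P)$. Then $\pi(\alpha_P)$ has centre $f(P)$, so $c(f(P))=\spe(\pi(\alpha_P))$. The points $f'(P)$ are all $R$-equivalent in $W_c$, so this class is independent of $P$ by Lemma \ref{arcs}.
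\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
A point $z\in X_c(k)$ is the centre of a point of $X(k((t)))$, hence of a point of $X(k(t))$ by Proposition \ref{sp}. So $z$ is the value at $0$ of a rational curve which meets $X$, and $i$ is surjective.

Identify $V(k)/R$ with $X_c(k)/R$. Given $x_0\in X(k)$, choose $x\in X(k[[t]])\cap U(k((t)))$ with $x(0)=x_0$. The centre of $x$ in $V$ lies over $x_0$, so it represents $i([x_0])$. By Proposition \ref{sp}(3) we get $c(i([x_0]))=\spe(x)=[x_0]$. Hence $i$ is injective.
\end{proof}

\section{The evaluation map when $K=k((t))$ and $\cd(k)\leq1$}\label{seinj}

In this section we prove Theorem \ref{thm2}, and $k$ satisfies its hypotheses. We put $E=k(t)$, a field of cohomological dimension at most $2$. Its completions at $0$ and $\infty$ are $E_0=K$ and $E_\infty=k((1/t))$.

There are three steps. We approximate an $H$-torsor over $K$ by a torsor over $E$ which is trivial at infinity. We then turn the latter into a torsor over $K(v)$. Finally we change the variable $v$, so that Proposition \ref{criterion} applies.

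\begin{oss}\label{good}
If $k'$ is a field with $\cd(k')\leq1$, then $k'((t))$ is `good'. Indeed, its cohomological dimension is at most $2$. Its finite extensions are of the same type. Every Brauer class is a cyclic class $(\chi,t)$, where $\chi$ is a character of the absolute Galois group of $k'$, and both its index and its period are equal to the order of $\chi$. The third condition is a theorem of Bruhat and Tits \cite[Theorem 4.7]{BT}.
\end{oss}

\subsection{Approximation of torsors}

Let $H$ be a reductive group over a field $L$. We write $H^{\sss}$ for its derived group, $H^{\scn}$ for the simply connected covering of $H^{\sss}$, and $\mu$ for the kernel of this covering. The centres of $H$ and $H^{\scn}$ are $Z$ and $Z^{\scn}$, and we put $H^{\tor}=H/H^{\sss}$ and $H^{\ad}=H/Z$.

Borovoi's abelianization map \cite[Section 3]{Bo} goes from $\Hh^1(L,H)$ to the group $\Hh^1_{\ab}(L,H)=\mathbb H^1(L,Z^{\scn}\to Z)$. We denote it by $\ab$. It commutes with the action of $\Hh^1(L,Z)$. Its non-empty fibres are quotients of the first cohomology sets of twisted forms of $H^{\scn}$, so it is injective when $L$ is `good'. There are exact sequences
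\begin{gather}
\Hh^2(L,\mu)\longrightarrow\Hh^1_{\ab}(L,H)\longrightarrow\Hh^1(L,H^{\tor})\longrightarrow\Hh^3(L,\mu),\label{seq1}\\
\Hh^1(L,Z)\longrightarrow\Hh^1_{\ab}(L,H)\longrightarrow\Hh^2(L,Z^{\scn})\longrightarrow\Hh^2(L,Z).\label{seq2}
\end{gather}
The third term of \eqref{seq2} is $\Hh^1_{\ab}(L,H^{\ad})$, and for $H^{\ad}$ the map $\ab$ is the usual connecting map, up to sign.

\begin{lemma}\label{lift}
Let $\beta\in\Hh^1_{\ab}(L,H)$. If the image of $\beta$ in $\Hh^2(L,Z^{\scn})$ is $\ab(\zeta)$ for some $\zeta\in\Hh^1(L,H^{\ad})$, then $\beta$ lies in the image of $\ab$.
\end{lemma}

\begin{proof}
The obstruction to lifting $\zeta$ to $H$ is, up to sign, the image of $\ab(\zeta)$ in $\Hh^2(L,Z)$. It vanishes by \eqref{seq2}. If $\xi$ is a lift, then $\beta-\ab(\xi)$ comes from a class in $\Hh^1(L,Z)$, and we translate $\xi$ by this class.
\end{proof}

Now let $\cH$ be a reductive $E$-group. By \cite[Lemma 0.6]{CS2} there is an exact sequence of $E$-tori
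\begin{equation}\label{flasque}
1\longrightarrow\cH^{\tor}\longrightarrow S_0\longrightarrow P\longrightarrow1,
\end{equation}
with $S_0$ flasque and $P$ quasi-trivial.

\begin{prop}\label{approx}
Let $a\in\Hh^1(K,\cH)$ have trivial image in $\Hh^1(K,S_0)$. There is a class $\xi\in\Hh^1(E,\cH)$ which is equal to $a$ over $E_0=K$ and is trivial over $E_\infty$.
\end{prop}

\begin{proof}
We first check that the map
\begin{equation}\label{h2}
\Hh^2(E,\mu)\longrightarrow\Hh^2(E_0,\mu)\times\Hh^2(E_\infty,\mu)
\end{equation}
is surjective. Write $\mu$ as a quotient of a power of $R_{E'/E}(\mu_n)$, where $E'/E$ is a finite extension containing $\mu_n$. The functor $\Hh^2$ is right exact on finite modules over $E_0$ and $E_\infty$. By Shapiro's Lemma, it is enough to see that $\Br(E')[n]$ surjects onto the product of the groups $\Br(E'_w)[n]$, for $w$ over $0$ and $\infty$. Every local class is a symbol $(f,g)_n$ by Remark \ref{good}, so it suffices to approximate $f$ and $g$.

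By hypothesis, the image $a^{\tor}$ of $a$ in $\Hh^1(K,\cH^{\tor})$ is the boundary of a point $q_0\in P(K)$. The torus $P$ is rational, and the images of $S_0(E_0)$ and $S_0(E_\infty)$ in $P(E_0)$ and $P(E_\infty)$ are open. Choose $q\in P(E)$ close to $q_0$ at $0$ and close to $1$ at $\infty$. Its boundary in $\Hh^1(E,\cH^{\tor})$ has local components $(a^{\tor},0)$.

Since $\Hh^3(E,\mu)=0$, this boundary lifts to a class $\beta\in\Hh^1_{\ab}(E,\cH)$ by \eqref{seq1}. Using \eqref{seq1} over the two completions and the surjectivity of \eqref{h2}, we modify $\beta$ so that its local components are $(\ab(a),0)$.

The field $E$ has cohomological dimension at most $2$, and index equals period over its finite extensions. Hence the map $\Hh^1(E,\cH^{\ad})\to\Hh^2(E,Z^{\scn})$ is surjective by \cite[Theorem 2.1(a)]{CGP}. Factors of type $E_8$ have trivial centre and can be ignored here. By Lemma \ref{lift} we have $\beta=\ab(\xi)$ for some $\xi$. Since $E_0$ and $E_\infty$ are `good', the local components of $\xi$ are $a$ and $1$.
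\end{proof}

\subsection{Construction of the family of torsors}

\begin{prop}\label{family}
Let $H$ be a reductive $K$-group. There is a reductive $E$-group $\cH$, with $\cH_K=H$, which has the following property. If $\xi\in\Hh^1(E,\cH)$ is trivial over $E_\infty$, then some class $b\in\Hh^1(K(v),H)$ has value $\xi_K$ at $1$ and trivial value at $\infty$.
\end{prop}

\begin{proof}
Let $H_0$ be the split form of $H$ over $k$. A cocycle defining $H$ has finite image in the group of outer automorphisms of $H_0$. It therefore takes its values in a linear algebraic $k$-subgroup of $\operatorname{Aut}(H_0)$. By Theorem \ref{known}(1) and Lemma \ref{scaling}(1), there are a finite $k$-group $\Phi$ acting on $H_0$ and a $\Phi$-torsor $\tau$ over $\Gm$ such that $H$ is the twist of $H_0$ by $\tau_K$. Let $\cH$ be the twist of $H_0$ by $\tau_E$, and let $N$ be the order of $\Phi$.

Consider the $k$-embedding
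$$\varphi:E\longrightarrow K(v),\qquad t\longmapsto tv^N.$$
For a non-zero polynomial $f\in k[t]$, the value of $f(tv^N)$ at $v=1$ is $f(t)\in K^*$. So $\varphi(E)$ is contained in the local ring $\mathcal O$ of $\mathbb A^1_K$ at $1$, and the composite of $\varphi$ with the residue map is the inclusion $E\subset K$. By Lemma \ref{scaling}(2), with $L=K$ and $c=t$, there is an isomorphism $\cH\otimes_{E,\varphi}\mathcal O\simeq H\otimes_K\mathcal O$ which is the identity at $v=1$.

Thus $\varphi^*\xi$ is the class of an $H$-torsor over $\mathcal O$ with closed fibre $\xi_K$. Let $b$ be its generic fibre. By Hensel's Lemma, $b$ has value $\xi_K$ at $1$. Moreover, $\varphi$ extends to an embedding
$$E_\infty=k((1/t))\longrightarrow K((1/v)),\qquad 1/t\longmapsto t^{-1}v^{-N}.$$
Since $\xi$ is trivial over $E_\infty$, the class $b$ is trivial over $K((1/v))$.
\end{proof}

\subsection{Change of variable}

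The class $b$ need not become trivial in $\Hh^1(K(v),G)$. We correct this by a rational change of variable, as Mestre did for Brauer classes \cite{Me}. Recall from \cite{CT} that a connected linear group $G$ is \emph{quasi-trivial} if its maximal reductive quotient is an extension of a quasi-trivial torus by a semi-simple, simply connected group.

\begin{prop}\label{change}
Let $G$ be a quasi-trivial $K$-group and let $\gamma\in\Hh^1(K(v),G)$. There exist $\lambda\in K^*$ and $M\geq1$ such that $\gamma$ becomes trivial over $K(w)$, where $v=\lambda w^M$.
\end{prop}

\begin{proof}
Unipotent groups and quasi-trivial tori have trivial first cohomology over every field. So we may assume that $G$ is semi-simple and simply connected. The class $\gamma$ extends to a torsor over the complement of a finite set $\Sigma$ of closed points of $\mathbb G_{m,K}$. We identify $x\in\Sigma$ with its coordinate in $K(x)^*$. Choose $\lambda$ such that $x/\lambda$ has non-zero $t$-adic valuation for all $x\in\Sigma$.

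Fix $x\in\Sigma$ and embed $K(x)$ in $\overline K$. Let $B_n$ be the finite set of the $n!$-th roots $w_n\in\overline K$ of $x/\lambda$ such that $\gamma$ is non-trivial over $K(w_n)((v-x))$. Raising to the power $n+1$ maps $B_{n+1}$ to $B_n$. We claim that $B_n$ is empty for large $n$.

Otherwise there is a compatible sequence of elements $w_n\in B_n$. The union $K'$ of the fields $K(w_n)$ is henselian, its value group is $\mathbb Q$, and its residue field is algebraic over $k$. So $\cd(K')\leq1$, and $\gamma$ is trivial over $K'((v-x))$ by Remark \ref{good}. A torsor representing $\gamma$ is smooth, so it already has a point over the henselization of $K'(v)$ at $x$. This field is the union of the henselizations of the fields $K(w_n)(v)$. Hence $\gamma$ is trivial over some $K(w_n)((v-x))$, which is a contradiction.

Take $M=n!$ with $n$ large, and put $v=\lambda w^M$. By the claim, $\gamma$ is trivial over the completion of $K(w)$ at every point over $\Sigma$. By Theorem \ref{known}(1) and Lemma \ref{scaling}, applied over the ground field $K$, it is constant over $K((w))$. So $\gamma$ extends to every completed local ring of the affine line with coordinate $w$. By glueing, it extends to a $G$-torsor over this line. That torsor comes from $K$ by Theorem \ref{known}(3), and it is trivial because $K$ is `good'.
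\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm2}]
The field $K$ is `good', so $\ev$ is surjective by \cite[Theorem 6.1]{CK} and Theorem \ref{thm1}.

Let $x,x'\in X(K)$ satisfy $\ev(x)=\ev(x')$. A change of base point translates $\ev$ by a constant, so we may assume that $x=[1_G]$ and $\ev(x')=0$. By \cite[Proposition-Definition 3.1]{CT}, the group $G$ is the quotient of a quasi-trivial group by a central torus. Replacing $G$ by this group keeps the stabilizer connected, and changes neither $X$ nor $\ev$. So we assume that $G$ is quasi-trivial. Then $G(K)/R$ is trivial by \cite[Theorem 8.4(i)]{CT}.

Let $H'$ be a Levi subgroup of $H$. It has the same maximal toric quotient as $H$, and $\partial(x')$ comes from a class $a\in\Hh^1(K,H')$. Let $\cH$ be the model of $H'$ given by Proposition \ref{family}, and choose a sequence \eqref{flasque} for it.

Push the torsor $G\to X$ forward by $H\to H^{\tor}\to S_{0,K}$. Since $S_{0,K}$ is flasque, the resulting torsor extends to $X_c$ \cite[Theorem 2.2]{CS2}. It is trivial at $x$. By \cite[(2.0.2)]{CS3}, it is therefore the pushforward of our universal torsor by a homomorphism $S\to S_{0,K}$. Since $\ev(x')=0$, the class $a$ has trivial image in $\Hh^1(K,S_0)$.

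Propositions \ref{approx} and \ref{family} now give a class in $\Hh^1(K(v),H')$ with value $a$ at $1$ and trivial value at $\infty$. Let $b$ be its image in $\Hh^1(K(v),H)$. After a translation of $v$, the class $b$ has value $\partial(x')$ at $0$ and value $\partial(x)$ at $\infty$. A substitution $v=\lambda w^M$ preserves these two values. By Proposition \ref{change}, we can choose it so that $b$ has trivial image in $\Hh^1(K(w),G)$. Proposition \ref{criterion}, over the ground field $K$, shows that $x$ and $x'$ are $R$-equivalent.
\end{proof}

\begin{oss}
The hypothesis on index and period was used only in the last paragraph of the proof of Proposition \ref{approx}. We do not know whether Theorem \ref{thm2} holds without it.
\end{oss}

\section{The evaluation map when $K=k((t))$ for an $l$-adic field $k$}\label{seloc}

In this section we prove Theorem \ref{thm3}. In both items $G$ is $GL_n$ or $SL_n$, so $G$ is rational and has no non-trivial torsors over fields.

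\subsection{Pirani's example}

We need only two properties of the stabilizer $H$ constructed in \cite[Section 3]{Pi1}. Its derived group is $H^{\sss}=SL_{p^2}/\mu_p$, and the map $\Hh^1(K,H)\to\Hh^1(K,H^{\tor})$ is trivial.

\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Let $x\in X(K)$. The class $\partial(x)$ comes from some $a\in\Hh^1(K,H^{\sss})$. The image of $a$ in $\Hh^1(K,PGL_{p^2})$ is an algebra $A$ of period dividing $p$. Its Brauer class has the form $\beta+(c,t)_p$, with $\beta\in\Br(k)[p]$ and $c\in k^*$. If $c$ is a $p$-th power, this class is $\beta$, which is a symbol since $k$ is local. Otherwise $k(c^{1/p})$ splits $\beta$, so that $\beta=(c,d)_p$ and the class is $(c,dt)_p$. In both cases $A$ is a matrix algebra over a symbol algebra of degree $p$.

Let $\sigma,\rho\in SL_p(k)$ be the standard matrices of order $p$ whose commutator is a primitive $p$-th root of unity. The images of $1\otimes\sigma$ and $1\otimes\rho$ generate a subgroup $\Delta\simeq\mu_p^2$ of $H^{\sss}$, and $A$ comes from $\Hh^1(K,\Delta)$. The centre of $H^{\sss}$ is isomorphic to $\mu_p$, and its first cohomology group acts transitively on the fibres of $\Hh^1(K,H^{\sss})\to\Hh^1(K,PGL_{p^2})$. So $a$ comes from a torsor under $\Delta\times\mu_p\simeq\mu_p^3$, given by three elements $f_1,f_2,f_3\in K^*$.

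The three functions $1-v+vf_j$ define a class in $\Hh^1(K(v),H)$ with trivial value at $0$ and value $\partial(x)$ at $1$. By Proposition \ref{criterion}, $x$ is $R$-equivalent to $[1_G]$.
\end{proof}

\subsection{An example of non-injectivity}

Suppose that $p\neq l$ and that $k$ contains $\mu_q$, where $q=p^3$. We identify $\mu_q$ with $\mathbb Z/q\mathbb Z$. Let $L$ be the field obtained from $K$ by adjoining the $p$-th roots of all its elements, so that $[L:K]=p^3$. The construction below is an analogue, one degree higher, of Serre's construction of semi-simple groups violating the Hasse principle \cite[III, 4.7]{Se}.

\begin{lemma}\label{res}
The restriction $\Hh^3(K,\mu_q)\to\Hh^3(L,\mu_q)$ is zero, and $\Hh^3(K,\mu_q)\simeq\mathbb Z/q\mathbb Z$. For every finite extension $K'/K$, the kernel of $\Hh^2(K',\mu_q)\to\Hh^2(LK',\mu_q)$ is killed by $p^2$.
\end{lemma}

\begin{proof}
Write $K'=k'((t'))$. The ring $\Hh^*(K',\mathbb Z/q\mathbb Z)$ is the exterior algebra on $K'^*/K'^{*q}$. This module is free of rank $3$: a basis consists of $t'$, a uniformizer of $k'$, and a generator of the $p$-primary roots of unity of $k'$. If $[LK':K']=p^3$, then $p$-th roots of these three elements form such a basis for $LK'$. In these bases the restriction on $\Hh^j$ is the multiplication by $p^j$, which gives both assertions in this case. Otherwise $[LK':K']$ divides $p^2$, and the second assertion follows by corestriction.
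\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Let $\mu=R_{L/K}(\mu_q)/\mu_q$. For every field $F\supset K$ there is an exact sequence
$$\Hh^2(F,\mu)\overset{\delta}{\longrightarrow}\Hh^3(F,\mu_q)\longrightarrow\Hh^3(F\otimes_KL,\mu_q).$$
By Lemma \ref{res}, we can choose $\alpha_1,\dots,\alpha_p\in\Hh^2(K,\mu)$ such that the classes $p^2\delta(\alpha_j)$ are distinct.

Over $L$ we have $\mu\simeq\mu_q^{q-1}$, so each $\alpha_j$ gives $q-1$ classes in $\Br(L)$. Let $m$ be a multiple of $q$ and of the indices of all these classes. The adjunction map embeds $\mu$ in the centre of $R_{L/K}(SL_m)^{q-1}$. Put
$$H=R_{L/K}(SL_m)^{q-1}/\mu,$$
embed $H$ in some $SL_n$, and let $X=SL_n/H$. The variety $\overline X$ has only constant units and has trivial Picard group. So $\Pic(\overline{X_c})$ is a permutation module, and $\Hh^1(K,S)=0$.

We have $\Hh^1_{\ab}(K,H)=\Hh^2(K,\mu)$. By the choice of $m$ and Lemma \ref{lift}, each $\alpha_j$ equals $\ab(\partial(x_j))$ for some $x_j\in X(K)$. It remains to show that $x\mapsto p^2\delta(\ab(\partial(x)))$ is constant on classes of $R$-equivalence.

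Let $y:\mathbb P^1_K\dashrightarrow X$ be a rational map, and let $\theta=\delta(\ab(\partial(y)))\in\Hh^3(K(v),\mu_q)$. At a $K$-point $P$ where $y$ is defined, $\theta$ is unramified and specializes to $\delta(\ab(\partial(y(P))))$. The class $\theta$ vanishes over $L(v)$. So its residue at a closed point with residue field $K'$ vanishes over $LK'$, and it is killed by $p^2$ by Lemma \ref{res}. Thus $p^2\theta$ is unramified on $\mathbb P^1_K$, hence constant by Faddeev's exact sequence. The points $x_1,\dots,x_p$ are therefore pairwise inequivalent.
\end{proof}

\end{document}
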